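# Tensor Spectrum to All Orders and Revised Consistency Relations in Lorentz Violating Inflation with Non-Canonical Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the primordial tensor spectrum of potential-free Einstein-Æther inflation without the horizon-crossing approximation. For every coupling $\beta=\xi\phi^p$ with $p>4/3$, we obtain the spectrum to all orders in $q=1-c_T^{-2}$ and prove that the expansion holds in every adiabatic vacuum. For $p=4$ and $0<q<1$ we give a closed form in the Euclidean vacuum, with $-1<n_T<0$ and $\alpha_T>0$ throughout. Both signs are opposite to those found by horizon matching. For $p=2$ the leading signal is 2.5 times the matching estimate. The term linear in $q$ vanishes for a canonical inflaton, so it is a signature of non-canonical kinetics. We correct the nonlinear $n_T$–$\alpha_T$ relations, derive a relation independent of $p$, and bound the suppression of $q$ relevant to GW170817.

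## I. INTRODUCTION

Gravitational waves generated during inflation [1] record how gravity behaved at very high energies. Their tilt $n_T$ and running $\alpha_T$ respond both to the expansion history and to changes in the tensor speed $c_T$.

Einstein-Æther theory [2] allows $c_T\neq1$ through a unit timelike vector field. GW170817 requires $|c_T-1|\lesssim10^{-15}$ today [3], but the æther couplings may have been larger in the past. Kanno and Soda [4] let them depend on the inflaton and found inflation without a potential (see also [5]). They held $c_T$ constant when treating tensor modes.

Kalita and Banerjee [6] recently added a k-inflation term $K_3X^2$ [7] and let $q=1-c_T^{-2}$ evolve. By matching modes at horizon crossing they obtained $n_T=(4-2q)/(3-q)$ for a quadratic coupling and $n_T=q$ for a quartic one. They derived two consistency relations and proposed the sign of $\alpha_T$ as a test between the models. In these models, however, $q\propto a^{-4}$ or $a^{-2}$. Every e-fold derivative of $q$ is as large as $q$, so matching is uncontrolled even at first order.

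Existing results cover only parts of this problem. Slow-roll expansions, now known to arbitrary order [8], assume a hierarchy of derivatives. Generalized slow roll [9,10] drops that assumption but expands about de Sitter modes. In particular, Stewart [9] solved a power-law source to first order, which is the closest precedent for our linear term. Pure power-law speeds are exactly solvable [11], but they do not relax to unity. Finally, the quartic mode equation with $q<0$ also occurs in Lorentz-violating Weyl gravity, where Deruelle, Sasaki, Sendouda and Youssef solved it [12,13].

In this work we treat all powers $p>4/3$ and both signs of $q$, to all orders and with a proved remainder. The main result is Eq. (18). We also solve the quartic model in the range $0<q<1$ considered in [6], which [12] excludes.

Section II introduces the model and Section III its scaling solutions. Section IV derives the spectrum and Section V the consistency relations. Section VI treats observational constraints, Section VII compares the models, and Section VIII concludes.

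## II. LORENTZ VIOLATION WITH A NON-CANONICAL SCALAR

### A. Action

With $M^2=1/8\pi G$ and $X=-\frac12(\nabla\phi)^2$, we take

$$
\begin{aligned}
S=\int d^4x\sqrt{-g}\Big[&\tfrac12M^2R-\beta_1\nabla^\mu u^\nu\nabla_\mu u_\nu-\beta_2(\nabla_\mu u^\mu)^2-\beta_3\nabla^\mu u^\nu\nabla_\nu u_\mu\\
&-\beta_4(u^\mu\nabla_\mu u^\nu)^2+\Lambda(u^\mu u_\mu+1)+P(X)\Big].
\end{aligned}\tag{1}
$$

Here $P=X+K_3X^2$, the $\beta_i$ depend on $\phi$, and $\Lambda$ is a Lagrange multiplier. The background depends on $\beta=\beta_1+3\beta_2+\beta_3$, and the tensor modes on $q=2(\beta_1+\beta_3)/M^2$ [4]. Following [6], we set $\beta=\xi\phi^p$ and $q\propto\beta$.

### B. Background equations

Let $F=M^2+\beta$. On a flat Friedmann metric with lapse $\mathcal N$, the Lagrangian is $-3Fa\dot a^2/\mathcal N+\mathcal Na^3P$. Varying $\mathcal N$ and $a$ gives

$$
3FH^2=\rho\equiv2XP_X-P,\qquad \frac{d}{dt}(FH)=-XP_X .\tag{2}
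$$

These imply the scalar equation when $\dot\phi\ne0$. If $w=P/\rho$ is constant, they also show that $FHa^{3(1+w)/2}$ is conserved.

## III. POTENTIAL-FREE SCALING SOLUTIONS

### A. General form

In the Lorentz-violating regime $F\simeq\beta$, consider solutions with constant $w$ and

$$
a=A(-\tau)^{-b},\qquad q=\lambda(-\tau)^s,\qquad b>0,\tag{3}
$$

where $\tau$ is conformal time. Since $H\propto(-\tau)^{b-1}$, the conservation law fixes

$$
s=1+\tfrac12(1+3w)\,b .\tag{4}
$$

The leading signal will depend on

$$
\vartheta\equiv b-\tfrac12(s-1)=\tfrac34(1-w)\,b .\tag{5}
$$

Section IV uses only Eq. (3) with $s>0$ and $\vartheta<2$. All the solutions below satisfy these conditions. So do the canonical solutions of [4], which have $w=1$.

### B. The $\beta=\xi\phi^p$ models

When $K_3X^2$ dominates, $w=1/3$ and $FHa^2=C$ is constant. The Friedmann equation $K_3\dot\phi^4=4FH^2$ then integrates to

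$$
a=a_0+\Big(\frac{K_3C^2}{4}\Big)^{1/4}\int_\phi^\infty F^{-3/4}\,d\phi,\qquad p>\tfrac43 .\tag{6}
$$

As in [6], we set $a_0=0$. This restricts the initial conditions, because $a_0/a$ decays more slowly than $q$. For $F\simeq\beta$ we have $a\propto\phi^{1-3p/4}$, and $da/d\tau=C/F$ gives

$$
b=\frac{3p-4}{p+4},\qquad s=\frac{4p}{p+4},\qquad\vartheta=\frac b2 .\tag{7}
$$

The two backgrounds of [6] are $(b,s)=(\frac13,\frac43)$ and $(1,2)$.

### C. The $\beta=\xi\phi^2$ model with both kinetic terms

For $p=2$ the canonical term can be kept. Insert $\phi\propto t_e-t$ and $H=g/(t_e-t)$, so that $\kappa=K_3X$ is constant. Equations (2) become $6\xi g^2=1+3\kappa$ and $2\xi g=1+2\kappa$. Using $b=g/(1+g)$ and $s=2/(1+g)$, we find

$$
\xi=\frac{3(1+2\kappa)^2}{2(1+3\kappa)},\quad b=\frac{1+3\kappa}{4+9\kappa},\quad s=\frac{6(1+2\kappa)}{4+9\kappa},\quad\vartheta=\frac{3\kappa}{2(4+9\kappa)} .\tag{8}
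$$

There is one solution with $\kappa>0$ for each $\xi>3/2$. The quadratic background of [6] is the limit $\xi\to\infty$.

## IV. TENSOR PERTURBATIONS

### A. Mode equation and vacuum

With $\gamma=1-q$, the quadratic action is [4]

$$
S_T=\frac{M^2}{8}\int d\tau\,d^3x\;a^2\left[\gamma(\partial_\tau h_{ij})^2-(\partial_lh_{ij})^2\right].\tag{9}
$$

Let $x=-k\tau$, and let a prime denote $d/dx$. The modes obey

$$
(x^{-2b}\gamma h')'+x^{-2b}h=0,\qquad\gamma=1-\varepsilon x^s,\qquad\varepsilon=\lambda k^{-s}.\tag{10}
$$

The parameter $q_k$ of [6] is the value of $q$ at $c_Tk=aH$, that is, at $x=b\sqrt\gamma$. Hence

$$
\varepsilon=b^{-s}q_k(1-q_k)^{-s/2}.\tag{11}
$$

The function $m=x^{-2b}\gamma h'/h$ satisfies the Riccati equation

$$
\mathcal R[m]\equiv m'+\frac{x^{2b}m^2}{\gamma}+x^{-2b}=0 .\tag{12}
$$

Canonical normalization reads $|h|^2\,{\rm Im}\,m=1/(2A^2k^{2b+1})$. The frozen spectrum is therefore

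$$
P_T=\frac{4k^3|h(0)|^2}{\pi^2M^2}=\frac{2k^{2-2b}}{\pi^2M^2A^2\,{\rm Im}\,m(0^+)} .\tag{13}
$$

For $q>0$, $\gamma$ vanishes at a finite time in the past, so we define the vacuum at finite time. The WKB series $x^{2b}m\sim\sum_jy_j(q)x^{-j}$ is fixed uniquely by $y_0=i\sqrt\gamma$ and

$$
(sq\,\partial_q-j+1-2b)\,y_{j-1}+\frac1\gamma\sum_{l=0}^jy_l\,y_{j-l}=0,\qquad j\geq1.\tag{14}
$$

Each $y_j$ is analytic for $|q|<1$.

Fix a time $\tau_1$ with $|q(\tau_1)|\le\frac12$. By an *adiabatic vacuum* we mean a state in which $x^{2b}m$ at $\tau_1$ has this expansion to all orders as $k\to\infty$ [14]. In order to differentiate the spectrum, we also require each $k$-derivative of these initial data to grow at most as a power of $k$.

### B. The limit $\gamma=1$

Put $\nu=b+\frac12$ and $\mu=b-\frac12$. The positive-frequency solution is $h_0=(-ix)^\nu K_\nu(-ix)$. It has $h_0(0)=2^{\nu-1}\Gamma(\nu)$ and ${\rm Im}\,m_0=\pi/(2|h_0|^2)$, which gives the standard spectrum

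$$
P_0=\frac{2^{2\nu}\Gamma(\nu)^2}{\pi^3M^2A^2}\,k^{n_0},\qquad n_0=2-2b .\tag{15}
$$

### C. Time-dependent $\gamma$

#### 1. Expansion to all orders

Substitute $m=\sum_n\varepsilon^nm_n$ into Eq. (12). For $n\ge1$ this gives $(h_0^2m_n)'=-h_0^2\sigma_n$, with the source $\sigma_n$ shown below. We choose the solution

$$
m_n=\frac1{h_0^2}\int_x^{x+i\infty}h_0^2\,\sigma_n\,dx,\qquad
\sigma_n=\sum_{\substack{j+l+r=n\\ j,l<n}}x^{2b+rs}m_jm_l .\tag{16}
$$

This is well defined in the closed first quadrant, because $K_\nu(z)$ has no zeros for $|\arg z|\le\pi/2$ [15].

Near the origin, $m_0=O(1+|x|^{1-2b})$, with a logarithm when $b=\frac12$. Hence

$$B(x)=1+|x|^{2b+s}|m_0|^2$$

is integrable there when $\vartheta<2$. By induction, $\sigma_n=O(B)$ and every $m_n$ with $n\geq1$ is continuous at $x=0$.

On the imaginary axis write $m_n(iv)=ie^{i\pi(ns/2-b)}v^{-2b}E_n(v)$. The recursion becomes real:

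$$
\begin{gathered}
E_0=\frac{K_\mu}{K_\nu},\qquad S_n=\sum_{\substack{j+l+r=n\\ j,l<n}}v^{rs}E_jE_l,\\
E_n=-\frac1{vK_\nu^2}\int_v^\infty vK_\nu^2S_n\,dv,\qquad W_n\equiv\int_0^\infty vK_\nu^2S_n\,dv .
\end{gathered}\tag{17}
$$

All these integrals converge, and $m_n(0)=-ie^{i\pi(ns/2-b)}W_n/h_0(0)^2$. Equation (13) then yields

$$
\boxed{\;\frac{P_0}{P_T}\sim1-\frac2\pi\sum_{n\ge1}\cos\!\Big[\pi\Big(b-\frac{ns}2\Big)\Big]\,W_n\,\varepsilon^n\;}\tag{18}
$$

So far the series is formal. We now prove that, for either sign of $\lambda$ and in every adiabatic vacuum, truncating it at order $n$ leaves an error $O(|\varepsilon|^{n+1})$ as $k\to\infty$. We also prove that it can be differentiated term by term in $\ln k$.

#### 2. Control of the remainder

We use a geometric form of the Riccati and Bogoliubov estimates of [16]. Equation (12) has real coefficients, so its flow acts by real Möbius maps. These preserve the hyperbolic distance $d$ defined by the line element $|dm|/{\rm Im}\,m$.

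A trial function $\tilde m$ in the upper half plane departs from this flow at speed $|\mathcal R[\tilde m]|/{\rm Im}\,\tilde m$. For $x<x_*$, therefore,

$$
\Big|\ln\frac{{\rm Im}\,m}{{\rm Im}\,\tilde m}\Big|_x\le d(m,\tilde m)\big|_x\le d(m,\tilde m)\big|_{x_*}+\int_x^{x_*}\frac{|\mathcal R[\tilde m]|}{{\rm Im}\,\tilde m}\,dx .\tag{19}
$$

Set $T=|\varepsilon|^{-1/(2s)}\propto k^{1/2}$, so that $1\ll T\ll-k\tau_1$. For fixed integers $N$ and $L$, define

$$
m_{\rm WKB}=x^{-2b}\sum_{j\le N}y_jx^{-j},\qquad m_{\rm pert}=\sum_{n\le L}\varepsilon^nm_n .
$$

*Early times.* On $[T,-k\tau_1]$ we have $|q|\le\frac12$. Equation (14) makes the integrand of Eq. (19) for $m_{\rm WKB}$ uniformly $O(x^{-N-1})$. Together with the vacuum condition, this gives $d(m,m_{\rm WKB})=O(T^{-N})$ at $x=T$.

*Overlap.* At large $x$, $h_0^2$ is $e^{2ix}x^{2b}$ times an asymptotic series in $1/x$. Integration by parts in Eq. (16) then gives, by induction,

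$$x^{2b}m_n\sim\sum_jy_{jn}\,x^{ns-j},\qquad y_{00}=i.$$

The formal series $\sum_ny_{jn}q^n$ solve the same recursion as the $y_j$. By uniqueness, they are the Taylor series of the $y_j$. At $x=T$ we have $|q|=|\varepsilon|^{1/2}$, so

$$d(m_{\rm WKB},m_{\rm pert})=O\big(T^{-N-1}+|\varepsilon|^{(L+1)/2}\big).$$

*Late times.* On $[1,T]$, the quantity $x^{2b}\,{\rm Im}\,m_{\rm pert}$ is bounded below for small $\varepsilon$. The integrand of Eq. (19) for $m_{\rm pert}$ is then $O(|\varepsilon x^s|^{L+1})$. On $(0,1]$, ${\rm Im}\,m_{\rm pert}$ is bounded below and the integrand is $O(|\varepsilon|^{L+1}B)$.

Adding the three contributions gives

$$
\ln\frac{{\rm Im}\,m(0^+)}{{\rm Im}\,m_{\rm pert}(0^+)}=O\big(T^{-N}+T|\varepsilon|^{(L+1)/2}\big).\tag{20}
$$

Given $n$, choose $N$ and $L$ so large that this is $O(|\varepsilon|^{n+1})$. The terms of $m_{\rm pert}$ beyond order $n$ are also $O(|\varepsilon|^{n+1})$ at the origin. This proves Eq. (18).

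*Derivatives.* The energy $\mathcal E=k^2|h|^2+\gamma|\partial_\tau h|^2$ obeys

$$\partial_\tau\mathcal E=-(\partial_\tau\gamma+4aH\gamma)|\partial_\tau h|^2\le|\partial_\tau\ln\gamma|\,\mathcal E .$$

Evolution on $[\tau_1,0)$ is thus bounded in this norm, uniformly in $k$. Each $k$-derivative of $h$ obeys the same equation, sourced by lower derivatives. By Duhamel's formula, every derivative of $P_T/P_0$ grows at most as a power of $k$.

Let $\Delta$ be the remainder of the series for $P_T/P_0$. On unit intervals in $k$,

$$\sup|\partial_k\Delta|^2\le{\rm const}\,\sup|\Delta|\,\big(\sup|\Delta|+\sup|\partial_k^2\Delta|\big).$$

Keeping more terms makes $\Delta$ decay faster than any given power, while the growth exponent bounding $\partial_k^2\Delta$ stays fixed. The same decay therefore holds for $\partial_k\Delta$ and, by iteration, for higher derivatives. This completes the proof.

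#### 3. First and second orders

Write $\ln(P_T/P_0)=c_1\varepsilon+c_2\varepsilon^2+O(\varepsilon^3)$. Equations (5) and (18) give

$$
c_1=\frac2\pi\sin(\pi\vartheta)\,W_1,\qquad c_2=\frac{c_1^2}2+\frac2\pi\cos[\pi(b-s)]\,W_2 .\tag{21}
$$

Since $S_1=v^sE_0^2$, we have $W_1=\mathcal K(s)>0$, where [15]

$$
\mathcal K(s)\equiv\int_0^\infty v^{1+s}K_\mu^2\,dv=\frac{\sqrt\pi\,\Gamma(1+\frac s2)\,\Gamma(1+\frac s2+\mu)\,\Gamma(1+\frac s2-\mu)}{4\,\Gamma(\frac{3+s}2)} .\tag{22}
$$

Next, $S_2=(v^sE_0+E_1)^2$, so $W_2>0$. Put $\Phi(v)=\int_v^\infty v^{1+s}K_\mu^2\,dv$, so that $E_1=-\Phi/(vK_\nu^2)$. Expand the square and integrate the $\Phi^2$ term by parts, using $\frac{d}{dv}(I_\nu/K_\nu)=1/(vK_\nu^2)$. The identity $I_\nu K_\mu+I_\mu K_\nu=1/v$ then gives

$$
W_2=\mathcal K(2s)-2\int_0^\infty v^{1+s}I_\mu K_\mu\,\Phi\,dv .\tag{23}
$$

#### 4. For $\beta=\xi\phi^2$

In the $K_3X^2$ regime, $s=\frac43$ and $\mu=-\frac16$, so

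$$
c_1=\frac{5\pi\,\Gamma(2/3)}{7\,\Gamma(1/6)^2}\simeq0.09807 .\tag{24}
$$

To evaluate $W_2$, insert into Eq. (23) the Mellin–Barnes representation

$$
I_\mu K_\mu=\frac1{2\sqrt\pi}\int\frac{dz}{2\pi i}\,\frac{\Gamma(z+\frac12)\Gamma(-z)\Gamma(\mu-z)}{\Gamma(z+1+\mu)}\,v^{2z},\qquad-\tfrac12<{\rm Re}\,z<-\tfrac16 .
$$

The $v$ integral equals $\mathcal K(2s+2z+2)/(s+2z+2)$. After the reflection formula, we obtain

$$
W_2=\mathcal K(\tfrac83)-\frac{\pi^2}8\int\frac{dz}{2\pi i}\,\frac{U(z+\frac53)}{\sin\pi z\,\sin\pi(z+\frac16)},
$$

$$
U(z)=\Big(z-\frac1{4z}\Big)\frac{\Gamma(z+\frac53)\,\Gamma(z+\frac{11}6)\,\Gamma(z-\frac76)}{\Gamma(z-\frac23)\,\Gamma(z-\frac56)\,\Gamma(z+\frac{13}6)} .
$$

Moving the contour past four poles gives

$$
W_2=\mathcal K(\tfrac83)-\frac\pi4\Big[U(\tfrac32)-U(\tfrac53)+U(\tfrac52)-U(\tfrac83)+\int_{-\infty}^\infty\frac{U(\frac{37}{12}+iy)\,dy}{2\cosh2\pi y+\sqrt3}\Big].\tag{25}
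$$

Here $\mathcal K(\frac83)\simeq0.4402$, and the four pole terms sum to $-2.8481$. The integrand is sharply peaked. Expanding it about $y=0$ gives $\frac16(U-\frac{35}{864}U_{zz}+\dots)\simeq3.3315$. Thus

$$W_2\simeq0.0605,\qquad c_2\simeq-0.0337 .$$

#### 5. For $\beta=\xi\phi^4$

For $(b,s)=(1,2)$, the substitution $h=f-xf'$ solves Eq. (10) provided that

$$
f''+\frac f{1-\varepsilon x^2}=0 .\tag{26}
$$

Then $m=1/x+f'/f+O(x)$, so $P_0/P_T={\rm Im}(f'/f)|_{x=0}$. The sign of the leading effect can be checked directly. To first order,

$$f'/f=i+\varepsilon\big(\tfrac i2x^2-\tfrac12x-\tfrac i4\big),$$

which gives $P_T/P_0=1+\varepsilon/4$. Horizon matching gives $1-\varepsilon/2$.

For the exact solution with $\varepsilon>0$, set $\sqrt\varepsilon\,x=\sin\theta$ and $\Omega=(\varepsilon^{-1}+\frac14)^{1/2}$. The function $f/\sqrt{\cos\theta}$ is annihilated by $\partial_\theta^2+\Omega^2-\frac34\sec^2\theta$. In the variable $z=\frac12(1+i\tan\theta)$ this equation is hypergeometric, and

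$$
f=\sqrt{\cos\theta}\;e^{i\Omega\theta}\,\mathcal F_{1+\Omega}(z),\qquad\mathcal F_c(z)\equiv{}_2F_1(\tfrac32,-\tfrac12;c;z).\tag{27}
$$

This solution decays as $x\to i\infty$, so it defines the Euclidean vacuum.

This state is adiabatic. For $q\le\frac12$ we have $|z|^2\le\frac12$, and the hypergeometric series has a uniform expansion in $1/\Omega$. At fixed $\tau$, $x^{2b}m$ therefore has an expansion in $1/k$ that starts with $i\sqrt\gamma$. By uniqueness, it is the series (14).

We now use $z\,\partial_z\mathcal F_c=(c-1)(\mathcal F_{c-1}-\mathcal F_c)$ and Bailey's sum [15],

$$\mathcal F_c(\tfrac12)=\frac{2^{1-c}\sqrt\pi\,\Gamma(c)}{\Gamma(\frac c2+\frac34)\,\Gamma(\frac c2-\frac14)}.$$

The first identity gives $f'/f|_{0}=i\sqrt\varepsilon\,\Omega\,\mathcal F_\Omega(\frac12)/\mathcal F_{1+\Omega}(\frac12)$. The second then gives

$$
\boxed{\;P_T=\frac{2H^2}{\pi^2M^2}\;2\sqrt\varepsilon\left[\frac{\Gamma(\frac34+\frac\Omega2)}{\Gamma(\frac14+\frac\Omega2)}\right]^2,\qquad\varepsilon=\frac{q_k}{1-q_k}\;}\tag{28}
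$$

There are two checks. First, Stirling's series gives $c_1=\frac14$ and $c_2=-\frac18$. Equations (21)–(23) give the same values, from the elementary integrals $W_1=\pi/8$ and $W_2=5\pi/64$. Second, for $-4<\varepsilon<0$ the same steps with $\sqrt\varepsilon=i|\varepsilon|^{1/2}$ and $\Omega=-i\omega$ give

$$\frac{P_T}{P_0}=\frac{4\pi^2|\varepsilon|^{1/2}}{\sinh(\pi\omega)\,|\Gamma(\frac14+\frac{i\omega}2)|^4},$$

which is equivalent to Eq. (5.33) of [12].

## V. CONSISTENCY RELATIONS

### A. General coupling

Let $\delta=n_T-n_0$. Because $\varepsilon\propto k^{-s}$,

$$
\delta=-s(c_1\varepsilon+2c_2\varepsilon^2+\dots),\qquad\alpha_T=s^2(c_1\varepsilon+4c_2\varepsilon^2+\dots).\tag{29}
$$

When $c_1\ne0$, we can eliminate $\varepsilon$ order by order:

$$
\alpha_T=-s\,\delta+\frac{2c_2}{c_1^2}\,\delta^2+O(\delta^3).\tag{30}
$$

One more derivative removes the background exponent as well. Equation (4) and $n_0=2-2b$ give

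$$
\frac1{\alpha_T}\frac{d\alpha_T}{d\ln k}=-1-\frac{(1+3w)(2-n_T)}4+O(\varepsilon).\tag{31}
$$

In the $K_3X^2$ regime the right side is $(n_T-4)/2+O(\varepsilon)$, independently of $p$, $\xi$ and $K_3$. The only exception is $p=12$. There $c_1=0$ and $c_2<0$, so $\alpha_T=-6\delta+O(|\delta|^{3/2})$.

Equations (5) and (21) also show how the kinetic term enters:

$$
c_1=\frac2\pi\,\mathcal K(s)\,\sin\!\Big[\frac{3\pi}4(1-w)\,b\Big].\tag{32}
$$

A canonical inflaton without a potential has $w=1$. **Its tensor spectrum has no term linear in $q$, although $c_T-1$ does.** Along the family (8), $c_1$ is positive for every $K_3X>0$ and vanishes as $K_3X\to0$. Among these scaling solutions, a first-order signal requires both Lorentz violation and non-canonical kinetics.

### B. The $\beta=\xi\phi^2$ model

Equations (11), (24) and (29) give

$$
n_T\simeq\tfrac43-0.566\,q_k,\qquad\alpha_T\simeq0.754\,q_k,\qquad\alpha_T\simeq-\tfrac43\delta-7.0\,\delta^2 .\tag{33}
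$$

The relation $\alpha_T=2(3n_T-4)(n_T-1)(n_T-2)$ of [6] expands to $-\frac43\delta-2\delta^2+\dots$. Its linear term is correct, since scaling alone fixes it. Its quadratic term is not.

### C. The $\beta=\xi\phi^4$ model

Define $\zeta=1/(2\Omega)=\sqrt{q_k/(4-3q_k)}$. It covers $(0,1)$ as $q_k$ does, and $d\zeta/d\ln k=-\zeta(1-\zeta^2)$. Differentiate Eq. (28) using the digamma identity

$$\psi(\tfrac34+\tfrac\Omega2)-\psi(\tfrac14+\tfrac\Omega2)=\int_0^\infty\frac{e^{-\Omega v}\,dv}{\cosh(v/2)}.$$

The result is the exact consistency relation in parametric form:

$$
\begin{aligned}
n_T&=-1+(1-\zeta^2)\int_0^\infty\frac{e^{-v}\,dv}{\cosh\zeta v},\\
\alpha_T&=\zeta(1-\zeta^2)\int_0^\infty\frac{e^{-v}\left[2\zeta+(1-\zeta^2)\,v\tanh\zeta v\right]}{\cosh\zeta v}\,dv .
\end{aligned}\tag{34}
$$

Both factors in $1+n_T$ lie in $(0,1)$, and the integrand for $\alpha_T$ is positive. Therefore

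$$
-1<n_T<0,\qquad\alpha_T>0\qquad\text{for all }0<q_k<1 .\tag{35}
$$

Expanding the integral gives $n_T=-2\zeta^2+6\zeta^4-66\zeta^6+\dots$. Hence

$$
n_T\simeq-\tfrac12q_k,\qquad\alpha_T\simeq q_k,\qquad\alpha_T=-2n_T-4n_T^2-24n_T^3+O(n_T^4).\tag{36}
$$

### D. Tensor stability

Absence of a tensor ghost requires $q<1$. For $q>0$, this condition fails $(b/s)\ln(1/q_k)$ e-folds before horizon crossing. That is only 2.3 e-folds for $p=4$ and $q_k=10^{-2}$.

The proof of Eq. (18) uses only times with $|q|\le\frac12$. Equations (33) and (36) therefore hold for any earlier history that prepares an adiabatic vacuum. Different adiabatic vacua can still differ at finite $q_k$, by terms smaller than every power of $q_k$. Equations (28), (34) and (35) refer to the Euclidean vacuum.

## VI. OBSERVATIONAL CONSTRAINTS

### A. Primordial constraints

For comparison we adopt the illustrative sensitivities of [6], $|\delta|\le10^{-2}$ and $|\alpha_T|\le10^{-4}$. Table I lists the bounds that follow from the leading terms of Eqs. (33) and (36).

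### B. Late-time constraint

Reference [6] treats the ratio $\chi_p=q_{\rm GW}/q_k$ of late-time to primordial coupling as a free parameter. Equation (6) bounds it. Define $\phi_c$ by $\beta(\phi_c)=M^2$, and let $N_k$ be the number of e-folds from horizon crossing to $\phi_c$. We assume that $K_3X^2$ dominates during this interval.

With $a_0=0$ and $M$ retained,

$$
a\,\phi^{3p/4-1}\propto\int_1^\infty(M^2\phi^{-p}+\xi v^p)^{-3/4}\,dv ,
$$

which increases with $\phi$. It follows that $e^{N_k}\le(\phi_k/\phi_c)^{3p/4-1}$. If the late Universe has $\beta\le M^2$, then

$$
\chi_p\le\exp\Big(-\frac{4pN_k}{3p-4}\Big).\tag{37}
$$

For $|q_k|\le1$, the bound $|q_{\rm GW}|\lesssim10^{-15}$ is then met whenever $N_k\ge9$ for $p=2$, or $N_k\ge18$ for $p=4$. Keeping $\beta\le M^2$ at late times requires an exit mechanism, which we do not model.

## VII. COMPARISON OF THE MODELS

**Table I.** Small-$q_k$ predictions from horizon matching [6] and from Eq. (18).

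| | $p=2$, matching | $p=2$, this work | $p=4$, matching | $p=4$, this work |
|---|---|---|---|---|
| $\delta/q_k$ | $-0.222$ | $-0.566$ | $+1$ | $-1/2$ |
| $\alpha_T/q_k$ | $+0.296$ | $+0.754$ | $-2$ | $+1$ |
| Coefficient of $\delta^2$ in $\alpha_T$ | $-2$ | $-7.0$ | $+2$ | $-4$ |
| Tilt bound on $\lvert q_k\rvert$ | $4.5\times10^{-2}$ | $1.8\times10^{-2}$ | $10^{-2}$ | $2\times10^{-2}$ |
| Running bound on $\lvert q_k\rvert$ | $3.4\times10^{-4}$ | $1.3\times10^{-4}$ | $5\times10^{-5}$ | $10^{-4}$ |

The sign of the running does not separate the two couplings. For every $4/3<p<12$, Eq. (7) gives $0<\vartheta<1$, so $c_1>0$ and $\alpha_T$ has the sign of $q_k$ at small coupling. That sign instead shows whether tensor modes were superluminal or subluminal. The power $p$ is measured by the leading tilt, $n_0=4(4-p)/(4+p)$, and Eq. (31) then tests the kinetic term.

## VIII. CONCLUSION

We obtained the tensor spectrum of the potential-free scaling solutions to all orders in the Lorentz-violating coupling, for every $p>4/3$ and in every adiabatic vacuum. The result replaces the horizon-matching predictions for $p=2$ and $p=4$, and it reverses the signs of the tilt and running for $p=4$. It also gives a consistency relation independent of $p$ and shows that the first-order signal disappears for canonical kinetics.

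For $p\ne4$ our result is an asymptotic expansion, and we have not found a closed form at finite $q_k$. As in [6], the spectrum is computed on the scaling background with $\beta\gg M^2$. Departures from scaling, the exit from inflation, and the scalar and vector perturbations must still be studied before these models can be fitted to data.

## REFERENCES

[1] A. A. Starobinsky, JETP Lett. **30**, 682 (1979).

[2] T. Jacobson and D. Mattingly, Phys. Rev. D **64**, 024028 (2001).

[3] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017); J. Oost, S. Mukohyama and A. Wang, arXiv:1802.04303.

[4] S. Kanno and J. Soda, arXiv:hep-th/0604192.

[5] P. P. Avelino *et al.*, arXiv:0903.5297.

[6] D. P. Kalita and S. Banerjee, arXiv:2609.39087.

[7] C. Armendariz-Picon, T. Damour and V. Mukhanov, Phys. Lett. B **458**, 209 (1999).

[8] H. Wei, R.-G. Cai and A. Wang, arXiv:hep-th/0409130; E. Bianchi and M. Gamonal, arXiv:2405.03157; W. Giarè, arXiv:2610.28608.

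[9] E. D. Stewart, arXiv:astro-ph/0110322, Sec. 4.1.

[10] H. Motohashi and W. Hu, arXiv:1704.01128.

[11] J. Khoury and F. Piazza, arXiv:0811.3633; Y. Cai, Y.-T. Wang and Y.-S. Piao, arXiv:1602.05431.

[12] N. Deruelle, M. Sasaki, Y. Sendouda and A. Youssef, JHEP **09** (2012) 009, arXiv:1202.3131.

[13] K. Yajima and T. Kobayashi, arXiv:1508.07412.

[14] L. Parker, Phys. Rev. **183**, 1057 (1969); C. Lüders and J. E. Roberts, Commun. Math. Phys. **134**, 29 (1990).

[15] *NIST Digital Library of Mathematical Functions*, §§10.42, 15.4, 15.5; I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Eq. 6.576.4.

[16] P. Boonserm and M. Visser, arXiv:0801.0610; F. Finster and J. Smoller, arXiv:0807.4406.
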